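\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\sg}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\hb}{\hbar}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfq}{\mathbf q}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfF}{\mathbf F}
\newcommand{\rI}{\mathrm I}
\newcommand{\rII}{\mathrm{II}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

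\begin{document}

\title[The cubic matrix model near its critical point]{The cubic random matrix model in a full neighborhood of its critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition function of the $N\times N$ cubic matrix model is known to be governed by a tronqu\'ee solution of Painlev\'e I when the coupling is within $O(N^{-4/5})$ of its critical value. We obtain its asymptotics in a complex disc whose radius does not depend on $N$. Throughout this disc, and to all orders in $N^{-2}$, the partition function is an integral transform of the Painlev\'e I tau function, with a kernel that is independent of the contour defining the model. No neighborhoods of poles are excluded. Every zero in the disc is matched with a pole of the tronqu\'ee solution and located up to $O(N^{-2})$. In the double scaling limit we deduce a complete expansion, with its constant factor.
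\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the partition function of the cubic random matrix model,
\begin{equation}\label{ZN}
Z_N(u)=\int_\Gamma\cdots\int_\Gamma\prod_{j<k}(z_j-z_k)^2\prod_{j=1}^N e^{-N(z_j^2/2-uz_j^3)}\,dz_1\cdots dz_N .
\end{equation}
Here $\Gamma=\al\Gamma_0+(1-\al)\Gamma_1$ with a fixed $\al\in\C$. The contours $\Gamma_0$ and $\Gamma_1$ run from $-\infty$ to $\infty e^{\pi i/5}$ and to $\infty e^{-\pi i/5}$, respectively.

For $0\le u<u_c=3^{1/4}/18$, Bleher and Dea\~no \cite{BD1} proved the topological expansion
\begin{equation}\label{top}
\log\frac{Z_N(u)}{Z_N(0)}\sim\sum_{g\ge0}N^{2-2g}F^{(2g)}(u).
\end{equation}
Its coefficients are independent of $\al$ and count trivalent maps. The first two have closed forms \cite{BIPZ,ACKM}: if $\omega\in[1,\sqrt3)$ solves $72u^2\omega^3=\omega^2-1$, then
\begin{equation}\label{F0F2}
F^{(0)}=\frac{\log\omega}2-\frac{(\omega-1)(3+6\omega-\omega^2)}{12(\omega+1)},\qquad
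F^{(2)}=-\frac1{24}\log\frac{3-\omega^2}2 .
\end{equation}

David \cite{Dav} predicted that a solution of Painlev\'e I takes over at $u_c$, and that its poles come from zeros of $Z_N$. This was established in \cite{BD2}. There the leading term of $Z_N(u)$ is found for $u-u_c=O(N^{-4/5})$, outside small discs around the poles, and each fixed pole is shown to attract one zero.

For the quartic model, the recurrence coefficients are treated in \cite{FIK,DK} and, near the poles, in \cite{BT}. The partition function is treated in \cite[Appendix D]{DHL}. These critical results all concern windows that shrink as $N$ grows. The one-cut and two-cut phases of the cubic model are analyzed in \cite{BDY,BBDY1}, but not uniformly up to the critical point. Transseries for the whole phase diagram are proposed and tested numerically in \cite{KRSST}.

Our goal is an asymptotic formula that is uniform in a \emph{fixed} complex neighborhood of $u_c$. Such a neighborhood meets both the zero-free region and the region filled with zeros. The formula is an integral transform of the tau function, and the product formula of \cite{BD2} is its first approximation at the center of the disc.

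The starting point is to build the $g$-function from the exact value of the Painlev\'e I Hamiltonian. No equilibrium problem or Boutroux condition then has to be solved, and one steepest descent analysis covers all phases. We then pass from the logarithmic derivative of $Z_N$ to $Z_N$ itself by residue arguments on elliptic curves.

Several ingredients are borrowed. The Painlev\'e I parametrix is that of \cite{DK,BD2}. Reduction to a cubic normal form goes back to Chester, Friedman and Ursell \cite{CFU} and, for differentials, to Kostov \cite{Kos}. Kawai and Takei \cite{KT} transformed formal solutions of the Painlev\'e equations to Painlev\'e I near a simple turning point. The description of poles by cubic oscillators is developed in \cite{Mas}. The modified Hamiltonian of Lemma \ref{growth} comes from proofs of the Painlev\'e property \cite{GLS}, and Lemma \ref{dec} is an elementary case of Brieskorn's theory \cite{Bri}.

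The paper is organized as follows.
\begin{itemize}
\item Section \ref{sPI} recalls the Painlev\'e I problem, and Section \ref{smain} states the results.
\item Section \ref{scurve} contains the normal form and the a priori bounds.
\item Section \ref{sRH} carries out the steepest descent analysis, and Section \ref{sint} integrates its outcome.
\item Sections \ref{sproof} and \ref{szeros} prove the main results.
\end{itemize}

\section{The Painlev\'e I equation and its Riemann--Hilbert problem}\label{sPI}

\subsection{Tronqu\'ee solutions}
Let $\sg_2,\sg_3$ be the Pauli matrices. Consider a matrix $\Psi(\z;\la)$, bounded near $\z=0$ and analytic off five rays oriented from left to right. Its jumps $\Psi_-^{-1}\Psi_+$ are
\[
\begin{pmatrix}1&\al\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&1-\al\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\-1&0\end{pmatrix}=i\sg_2
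\]
on $\arg\z=2\pi/5$, $-2\pi/5$, $\pm4\pi/5$ and $\pi$, respectively. At infinity,
\[
\Psi=M(\z)\bigl(I+\Psi_1\z^{-1/2}+O(\z^{-1})\bigr)e^{(\frac45\z^{5/2}+\la\z^{1/2})\sg_3},\qquad
M(\z)=\frac{\z^{\sg_3/4}}{\sqrt2}\begin{pmatrix}1&-i\\1&i\end{pmatrix},
\]
with $\Psi_1$ diagonal. This problem defines a tronqu\'ee solution $y_\al$ of
\[
y''=6y^2+\la,
\]
and it is solvable whenever $\la$ is not a pole of $y_\al$; see \cite{Kap,DK} and \cite[\S2]{BD2}.

We have $y_\al=-(\log\tau_\al)''$, where $\tau_\al$ is entire with simple zeros and $\tau_\al'/\tau_\al=\frac12y_\al'^2-2y_\al^3-\la y_\al$. We normalize it by
\begin{equation}\label{tauas}
\log\tau_\al(\la)\sim-\frac{2\sqrt6}{45}(-\la)^{5/2}-\frac1{48}\log(-\la)+\sum_{k\ge1}c_k(-\la)^{-5k/2},\qquad\la\to-\infty .
\end{equation}
This series is independent of $\al$ and may be differentiated. We shall also use the following known fact \cite{Nis}, \cite[\S13]{GLS}:
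\begin{itemize}
\item[(T)] No solution of Painlev\'e I satisfies a nontrivial polynomial relation between $\la$, $y$ and $y'$.
\end{itemize}

\subsection{Semiclassical scaling}
Throughout, $\hb=4/N$. We put
\[
x=\hb^{4/5}\la,\quad y=\hb^{2/5}y_\al(\la),\quad p=\hb^{3/5}y_\al'(\la),\quad \tau(x)=\tau_\al(\la),\quad w(x)=(x,y,p).
\]
For any $w=(x,y,p)\in\C^3$ let $H=\frac12p^2-2y^3-xy$. Along the solution, $H=\hb^2\tau'/\tau$.

The matrix $\Psi^\hb(\z)=\hb^{\sg_3/10}\Psi(\hb^{-2/5}\z;\la)$ satisfies the Lax equation
\begin{equation}\label{lax}
\hb\,\partial_\z\Psi^\hb=B\Psi^\hb,\qquad
B=\begin{pmatrix}-p&2\z^2+2y\z+x+2y^2\\2(\z-y)&p\end{pmatrix},
\end{equation}
and $-\det B$ is equal to
\[
Q_\rI(\z;x,H)=4\z^3+2x\z+2H .
\]
Let $\phi=\frac45\z^{5/2}+x\z^{1/2}-H\z^{-1/2}+\cdots$ be the primitive of $\sqrt{Q_\rI}$ that is odd in $\z^{1/2}$. Let $\iota$ denote the substitution $(p,\hb)\mapsto(-p,-\hb)$. A formal series fixed by $\iota$ is called \emph{even}.

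\begin{proposition}\label{wkb}
For each $r>0$ there are a ball $\mathbb B$ about $0\in\C^3$ and a formal series $W=\sum_{k\ge0}\hb^kW_k(\z;w)$, independent of $\al$, with the following properties. The $W_k$ are holomorphic in $w\in\mathbb B$ and in $\z^{1/2}$ for $|\z|>r/4$. Uniformly for $|\z|\ge r/2$ and for all $x$ with $w(x)\in\mathbb B$,
\[
M^{-1}\Psi^\hb e^{-\phi\sg_3/\hb}\sim W(\z;w(x)).
\]
Moreover $W_0(\z;0)=I$, $\det W=1$, and $W(\z e^{2\pi i})=\sg_2W(\z)\sg_2=\iota W(\z)$.
\end{proposition}

The proof is in Appendix \ref{app}.

\section{Statement of main results}\label{smain}

We use the local coordinate $t$, which vanishes at $u_c$, and remove an elementary factor from $Z_N$:
\begin{gather*}
t=6-2(6u)^{-4/3},\qquad \cZ_N(t)=e^{-N^2P(u)}\frac{Z_N(u)}{Z_N(0)},\\
P(u)=\frac32-\frac{\log 6u}{3}-\frac1{108u^2}-\frac{3t}8+\frac{t^2}{32}.
\end{gather*}
The spectral curve of the model will be given by
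\[
Q(z;t,E)=Q_\rI(z;t,E)+(z^2+t/2)^2 .
\]
The phase of our transform comes from its normal form.

\begin{lemma}\label{nf}
{\rm(a)} There are functions $f(z;x,H)$, $T(x,H)$ and $E(x,H)$, holomorphic at the origin and with real Taylor coefficients, such that $f(z;0,0)=z+O(z^2)$ and
\begin{gather}
(\partial_zf)^2\,Q_\rI(f;x,H)=Q(z;T,E),\label{nfeq}\\
T=x+\tfrac17H+O(|x|^2+|H|^2),\qquad E=H-\tfrac1{14}x^2+O(|xH|+|H|^2+|x|^3).\notag
\end{gather}
{\rm(b)} The form $E\,dT-H\,dx$ is closed.
\end{lemma}

Since $T_H\ne0$, we may use $t=T(x,H)$ and $x$ as coordinates. Define $S(t,x)$ by $dS=E\,dt-H\,dx$ and $S(0,0)=0$. Then
\begin{equation}\label{S}
S(t,x)=\tfrac72(x-t)^2-\tfrac1{42}t^3+(x-t)\,O(|t|^2+|x|^2)+O(t^4).
\end{equation}

Let $d_N(t)$ be the distance from $t$ to the zeros of $\cZ_N$. Errors will be measured against
\[
\cZ_N^*(t)=|\cZ_N(t)|\Bigl(1+\frac1{N d_N(t)}\Bigr),
\]
extended to the zeros by continuity. At distance at least $1/N$ from the zeros, this amounts to a relative error. Finally, put
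\[
C_N=(2/3)^{1/48}(N/4)^{1/60}.
\]

\begin{theorem}\label{main}
There are constants $0<\de_0<\rho$ and functions $a_0,a_1,\dots$, holomorphic for $|t|,|x|<2\rho$ and independent of $N$ and $\al$, such that $a_0(0,0)=1$ and the following holds. For every $\al\in\C$ and $m\ge0$, as $N\to\infty$,
\begin{equation}\label{formula}
\begin{aligned}
\cZ_N(t)={}&\frac{C_N}{i\hb}\sqrt{\frac7{2\pi}}\int_{-i\rho}^{i\rho}\Bigl(\sum_{k=0}^m\hb^{2k}a_k(t,x)\Bigr)e^{S(t,x)/\hb^2}\,\tau_\al(\hb^{-4/5}x)\,dx\\
&+O\bigl(N^{-2m-2}\cZ_N^*(t)\bigr),
\end{aligned}
\end{equation}
uniformly in the complex disc $|t|\le\de_0$. If the sum is replaced by $1$, the formula holds with $|t|+N^{-4/5}$ in place of $N^{-2m-2}$.
\end{theorem}

In the Painlev\'e variable $\la=\hb^{-4/5}t$, this is a disc with radius of order $N^{4/5}$. All the zeros in it can be located.

\begin{theorem}\label{zeros}
Fix $\al$, let $\la_j$ be the poles of $y_\al$, and put $h_j=\tau_\al''(\la_j)/(2\tau_\al'(\la_j))$. For large $N$ and each $j$ with $\hb^{4/5}|\la_j|\le3\de_0$, the function $\cZ_N$ has a simple zero
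\[
t_j=T(\hb^{4/5}\la_j,\hb^{6/5}h_j)+O(N^{-2}),
\]
where the error is uniform in $j$. These zeros are at least $c/N$ apart, for some $c>0$, and they include all the zeros of $\cZ_N$ in $|t|\le\de_0$.
\end{theorem}

For a fixed pole this gives $\hb^{-4/5}t_j=\la_j+\frac17h_j\hb^{2/5}+O(\hb^{4/5})$.

\begin{corollary}\label{ds}
There are linear differential operators $L_k$ with polynomial coefficients, independent of $\al$, such that
\[
\cZ_N(\hb^{4/5}\la)\sim C_N\sum_{k\ge0}\hb^{2k/5}L_k\tau_\al(\la),\qquad L_0=1,\quad L_1=-\frac1{14}\frac{d^2}{d\la^2}-\frac{\la^3}{42},
\]
uniformly on every compact subset of $\C$.
\end{corollary}

\begin{remark}\rm
The scaling variable of \cite{BD2} is $\la+O(N^{-4/5})$. So the term $k=0$ is the main theorem of that paper, now valid at the poles as well. By (T), $L_1\tau_\al\not\equiv0$, so this term has an error of exact order $N^{-2/5}$.

Our normalization differs in two respects from the statement in the arXiv version of \cite{BD2}. There the factor $N^{1/60}$ is absent, and the logarithm in the boundary condition corresponding to \eqref{tauas} has the opposite sign. Both changes are forced by \eqref{F0F2}.
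\end{remark}

\begin{remark}\rm
The $a_k$ are constructed recursively in Lemma \ref{amp}. We do not obtain a closed formula for them, nor a numerical value for $\de_0$.
\end{remark}

\section{The spectral curve and a priori bounds}\label{scurve}

\subsection{Reduction to Painlev\'e II}
In \eqref{ZN} substitute $z_j\mapsto\frac1{6u}+(6u)^{-1/3}(z_j+1)$. This gives
\[
\cZ_N(t)=\mathrm{const}\cdot e^{(10t-t^2/2)/\hb^2}D_N(t),
\]
where $D_N$ is the $N\times N$ Hankel determinant of the weight $e^{2\theta/\hb}$ on $\Gamma$, and
\[
\theta(z)=\tfrac13z^3+z^2+(\tfrac t2-2)z .
\]
Put
\begin{equation}\label{EN}
E_N=\hb^2\partial_t\log\cZ_N=\hb^2\partial_t\log D_N+10-t,\qquad q_N=-E_N',\qquad p_N=\hb q_N'.
\end{equation}

In the variable $\xi=\hb^{-2/3}(t-6)$, the function $e^{4t/\hb^2}D_N$ is a multiple of $\det(\varphi^{(j+k)})_{j,k=0}^{N-1}$, where $\varphi''+\frac12\xi\varphi=0$. Its logarithmic derivative $\sg(\xi)$ therefore solves the $\sg$-form of Painlev\'e II \cite{Oka,BBDY2},
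\[
(\sg'')^2+4(\sg')^3+2\sg'(\xi\sg'-\sg)=N^2/4 .
\]
Since $\hb^{4/3}\sg=E_N+t-6$, this reads
\begin{equation}\label{PII}
p_N^2=4q_N^3+2(1-q_N)(tq_N+E_N).
\end{equation}

\subsection{Proof of Lemma \ref{nf}(a)}
Let $\mathcal W$ be the Banach algebra of power series with absolutely summable coefficients, and let $\mathcal W^1=\{v:v'\in\mathcal W\}$. The map $(f,x,H)\mapsto f'^2Q_\rI(f;x,H)$ from $\mathcal W^1\times\C^2$ to $\mathcal W$ is polynomial. Its differential at $(z,0,0)$ sends $z^n$ to $(8n+12)z^{n+2}$, and sends the $x$ and $H$ directions to $2z$ and $2$. This differential is invertible. Hence
\[
f'^2Q_\rI(f;x,H)=Q_\rI(z;t,E)+\nu(z^2+t/2)^2
\]
has a unique solution near $(z,0,0)$, holomorphic in small $(t,E,\nu)$. For $t=E=0$ the solution is $x=H=0$ and $\frac45f^{5/2}=\int_0^z(4s^3+\nu s^4)^{1/2}ds$.

Fix a small $\nu>0$. Multiplying $z,f$ by $\nu$, then $t,x$ by $\nu^2$, and $E,H$ by $\nu^3$ produces the equation with $\nu=1$. Give $z,t,E$ the weights $2,4,6$. Comparing the terms of weight at most $8$, we find
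\[
f=z+\tfrac1{28}z^2+\tfrac3{56}t+\cdots,\qquad x=t-\tfrac17E+\cdots,\qquad H=E+\tfrac1{14}t^2+\cdots,
\]
where the dots stand for higher weight. Inverting $(t,E)\mapsto(x,H)$ proves (a). The coefficients are real by uniqueness. \qed

\medskip
We fix a small $r>0$ such that, for small $(x,H)$, the map $f$ is univalent on $|z|\le2r$ and satisfies $|f-z|<r/4$ there.

\subsection{Local tau functions}
For $\nu\in\{0,1\}$ and $\hb\in\C$, consider the following system, where a dot means $d/ds$:
\begin{equation}\label{flow}
\begin{gathered}
\dot x=\hb,\quad\dot H=-\hb y,\quad\dot y=p,\quad\dot p=6y^2+x-\nu(2xy+H),\\
p^2=4y^3+2(1-\nu y)(xy+H).
\end{gathered}
\end{equation}
The flow preserves the second line, which determines $H$ from $w=(x,y,p)$ when $\nu y\ne1$. For $\nu=0$ this is Painlev\'e I. For $\nu=1$ it is the system obeyed by $(t,E_N,q_N,p_N)$, by \eqref{PII} and its derivative.

Given initial data $w$, define $\cT(s;w,\hb)$ by
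\[
\partial_s^2\log\cT=-y(s),\qquad\cT(0)=1,\qquad\dot\cT(0)=0.
\]
We write $\cT^\rI$ for $\nu=0$ and $\cT^\rII$ for $\nu=1$. Thus
\begin{equation}\label{loc}
\begin{aligned}
\tau(x+\hb s)&=\tau(x)\,e^{Hs/\hb}\,\cT^\rI(s;w(x),\hb),\\
\cZ_N(t+\hb\eta)&=\cZ_N(t)\,e^{E_N\eta/\hb}\,\cT^\rII(\eta;t,q_N,p_N,\hb).
\end{aligned}
\end{equation}

Both functions $\cT$ are entire in $s$ with simple zeros. For $\hb\ne0$ this is Okamoto's theorem on Painlev\'e tau functions \cite{Oka}. For $\hb=0$ it is a property of the Weierstrass $\sg$-function and its degenerations.

They are also jointly holomorphic in $(s,w,\hb)$. Indeed, for given parameters choose a large circle, and a path joining it to $0$, that avoid the zeros. Continuous dependence on the data bounds $\cT$ on the circle for nearby parameters, hence also inside it. The Taylor coefficients at $s=0$ are holomorphic in the parameters, and the claim follows.

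Fix a smooth $\chi:\C\to[0,1]$ that equals $0$ on $|y|\le1$ and $1$ on $|y|\ge2$.

\begin{lemma}\label{growth}
There are $\mu,c,C>0$ with the following property. Suppose that $|\hb|\le\mu^5$ and that the initial data satisfy $|x|\le\mu^4$, $|y|\le\mu^2$, $|p|\le\mu^3$. Then on the disc $|\hb s|\le c$ we have $|\cT^\rI(s)|\le Ce^{|s|^2}$, and the function
\[
\kappa(s)=\frac{\dot\cT^\rI}{\cT^\rI}+\chi(y/\mu^2)\frac{\dot y}{2y}
\]
is $1$-Lipschitz.
\end{lemma}

\begin{proof}
First take $\mu=1$. The poles of the two terms of $\kappa$ cancel, so $\kappa$ is smooth. Put
\[
K=H(0)+\hb\kappa=H(s)+\hb\chi\dot y/(2y),
\]
and note that $|H(0)|<4$. As long as $|x|\le2$ and $|K|\le5$, the identity
\[
\dot y^2=4y^3+2xy+2K-\hb\chi\dot y/y
\]
gives $\dot y=O((1+|y|)^{3/2})$ and $H=O((1+|y|)^{1/2})$. Hence $d\kappa$ is bounded where $|y|\le2$. Where $|y|\ge2$, direct differentiation gives
\[
\dot\kappa=-\frac x{2y}-\frac H{y^2},
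\]
which is bounded too. By continuity in the radius, $\kappa$ is $C_1$-Lipschitz on $|\hb s|\le1/C_1$, for an absolute constant $C_1>1$.

The function $L=\log|\cT^\rI|+\frac12\chi\log|y|$ is smooth, and
\[
dL=\re(\kappa\,ds)+\tfrac12\log|y|\,d\chi=O(1+|s|)\,|ds|.
\]
After enlarging $C_1$, it follows that $|\cT^\rI|\le e^L\le C_1e^{C_1|s|^2}$.

The system is invariant under $(s,x,y,p,H,\hb)\mapsto(s/\mu,\mu^4x,\mu^2y,\mu^3p,\mu^6H,\mu^5\hb)$. This scaling multiplies the Lipschitz constant and the coefficient of $|s|^2$ by $\mu^2$. Take $\mu^2=1/C_1$.
\end{proof}

We apply the lemma to the scaled solution $y_\al$, starting from $x=\hb^{4/5}\la_0$ for a fixed $\la_0$ that is not a pole. For large $N$ it shows that
\begin{equation}\label{K}
K(x)=H+\hb\,\chi(y/\mu^2)\frac p{2y}\quad\text{is $1$-Lipschitz on $|x|\le c/2$,}\qquad K(0)=O(\hb^{4/5}).
\end{equation}
At a pole, $\dot y/(2y)=-1/s+O(s^3)$, and therefore $K(\hb^{4/5}\la_j)=\hb^{6/5}h_j$.

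\section{The Riemann--Hilbert analysis}\label{sRH}

\begin{proposition}\label{RH}
There are a ball $\mathbb B$ about $0\in\C^3$ and an even formal series $\bfe(w;\hb)=E(x,H)+O(\hb)$ with coefficients holomorphic in $\mathbb B$, both independent of $\al$, such that the following holds for large $N$. If $w(x)\in\mathbb B$ and $t=T(x,H(x))$, then $\cZ_N(t)\ne0$, and
\[
E_N(t)\sim\bfe(w(x);\hb)
\]
uniformly in such $x$.
\end{proposition}

The proof occupies this section, and $\mathbb B$ is shrunk as needed. We write $E=E(x,H(x))$ and $Q=Q(z;t,E)$. Until the last step we assume that $D_N(t)\ne0$.

\subsection{The $g$-function}
The polynomial $Q$ is close to $z^3(z+4)$. It has a simple zero $z_1$ near $-4$ and three zeros near $0$. Put $z_0=f^{-1}(0)$, $\Delta_0=\{|z|<r\}$ and $\Delta_1=\{|z+4|<r\}$. Let $\Sigma$ be an arc from $z_1$ to $z_0$, close to $[-4,0]$, that $f$ maps into the negative axis where $|z|\le 2r$.

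Outside $\Delta_0\cup\Sigma$ define $g(z)=\int_{z_1}^z\sqrt Q$, with $\sqrt Q\sim z^2$. From $Q=\theta'^2+8z-4+2t+2E$ we get
\begin{equation}\label{ginf}
g=\theta+4\log z+\ell+\frac{10-t-E}z+O(z^{-2})
\end{equation}
for some constant $\ell$. Since $4/\hb=N$, the function $e^{g/\hb}$ is single valued. On $\Sigma\setminus\Delta_0$ it satisfies $e^{(g_++g_-)/\hb}=1$.

By \eqref{nfeq}, $g'=(\phi\circ f)'$ in the slit annulus $r\le|z|\le2r$. Also $\phi_++\phi_-=0$ on the slit. Hence in this annulus
\begin{equation}\label{match}
e^{g/\hb}=\pm e^{\phi(f)/\hb},
\end{equation}
with a constant sign. We never need $g$ inside $\Delta_0$.

\subsection{Opening of lenses}
Deform $\Gamma$ into a half-line ending at $z_1$, the arc $\Sigma$, and two arcs from $z_0$ to $\infty e^{\pm\pi i/3}$ that carry the weights $\al$ and $1-\al$. Let
\[
Y=(I+Y_1/z+\cdots)z^{N\sg_3}
\]
solve the Fokas--Its--Kitaev problem \cite{FIK} for the weight $e^{2\theta/\hb}$. Its $(1,1)$ entry is the monic orthogonal polynomial of degree $N$, so $(Y_1)_{11}=-\hb\,\partial_t\log D_N$.

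Open a lens around $\Sigma$. Put $\Phi=Ye^{\theta\sg_3/\hb}$ outside the lens. In its upper and lower parts, multiply this matrix on the right by $\left(\begin{smallmatrix}1&0\\\mp1&1\end{smallmatrix}\right)$. Inside $\Delta_0$, take all five arcs to be preimages under $f$ of the rays of Section \ref{sPI}. There $\Phi$ has exactly the jumps of $\Psi^\hb\circ f$.

Outside $\Delta_0\cup\Delta_1$, the matrix $\Phi e^{-g\sg_3/\hb}$ has the jump $i\sg_2$ on $\Sigma$. Its other jumps are $I+O(e^{2g/\hb})$ on the three unbounded arcs and $I+O(e^{-2g/\hb})$ on the lips of the lens.

For $w=0$ we have $g'=z^{3/2}(z+4)^{1/2}$. This is the critical case, and the contours of \cite[\S4.2]{BD2} give, outside the two discs, $\re g\le-c(1+|z|^3)$ on the unbounded arcs and $\re g\ge c$ on the lips. These strict inequalities persist for small $w$, on slightly deformed contours. So these jumps are exponentially close to $I$, uniformly in $w\in\mathbb B$.

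\subsection{Parametrices and the final transformation}
The model solution is
\[
M_\infty(z)=\Bigl(\frac{z-z_0}{z-z_1}\Bigr)^{\sg_2/4}.
\]
Since $M(\z)=M(1)\z^{\sg_2/4}$, the product $M_\infty M(f)^{-1}$ is holomorphic in $\Delta_0$.

In $\Delta_1$ we use the standard Airy parametrix $P_1$; see \cite{Dei}. On $\partial\Delta_1$, the matrix $M_\infty^{-1}P_1$ has an expansion $I+O(\hb)$ in powers of $\hb$, with coefficients holomorphic in $(x,H)$. Conjugating this expansion by $\sg_2$ changes $\hb$ into $-\hb$.

With the sign from \eqref{match}, define
\[
R=e^{\ell\sg_3/\hb}\,\Phi\cdot
\begin{cases}
\pm\bigl[M_\infty M(f)^{-1}\Psi^\hb(f)\bigr]^{-1}&\text{in }\Delta_0,\\
e^{-g\sg_3/\hb}P_1^{-1}&\text{in }\Delta_1,\\
e^{-g\sg_3/\hb}M_\infty^{-1}&\text{elsewhere}.
\end{cases}
\]
Then $R=I+R_1/z+\cdots$ at infinity, and $R$ has no jump in the discs or on $\Sigma$. By \eqref{match} and Proposition \ref{wkb}, its jump on $\partial\Delta_0$ has the uniform expansion
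\[
M_\infty W(f;w)M_\infty^{-1}.
\]
The coefficients are single valued on the circle and holomorphic in $w$. The leading one is $I+O(|w|)$.

All jumps of $R$ are thus uniformly small when $\mathbb B$ and $\hb$ are small, so the singular integral equation for $R$ is solved by a Neumann series. Up to an exponentially small error, only the two fixed circles contribute. It follows that $R_1$ has a uniform expansion in powers of $\hb$, with coefficients holomorphic in $w$ and independent of $\al$.

On the formal jumps, $\iota$ acts as conjugation by $\sg_2$. Hence $\iota R_1=\sg_2R_1\sg_2$. Also $\det R=1$, so $\operatorname{tr}R_1=0$. Therefore $\hb(R_1)_{11}$ is even.

The $1/z$ term of $M_\infty$ is off-diagonal, so \eqref{ginf} gives $(Y_1)_{11}=(R_1)_{11}+(10-t-E)/\hb$. By \eqref{EN},
\[
E_N(t)=E-\hb(R_1)_{11}.
\]
This is the required expansion.

It remains to remove the assumption $D_N(t)\neq0$. The map $x\mapsto T(x,H(x))$ has derivative $T_x-yT_H$, which is close to $1$. At a zero of $D_N$ the function $E_N$ would have a pole, contradicting the bound just proved at nearby points. \qed

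\section{Integration along the Painlev\'e I flow}\label{sint}

Choose a small $\ep>0$, and then $0<\de\ll\ep^3$. Put
\[
\cU=\{w:|y|<\ep,\ |x|<\de,\ |H|<\de\}.
\]
We may assume that $\overline\cU\subset\mathbb B$ and that Lemma \ref{growth} applies to all data in $\cU$. Let $\cA$ be the ring of formal series in $\hb$ with coefficients holomorphic in $\cU$.

Let $w_s$ denote the flow \eqref{flow} with $\nu=0$. It is generated by
\[
D=D_0+\hb\,\partial_x,\qquad D_0=p\,\partial_y+(6y^2+x)\,\partial_p .
\]
For a function $b(x,H)$ we have $Db=\hb(b_x-yb_H)$. Define
\[
J=T_x-yT_H,\qquad\eta_s=\int_0^sJ(w_{s'})\,ds',\qquad\bfq=-\frac{D\bfe}{\hb J},\qquad\bfp=\frac{D\bfq}J .
\]
Then $T(w_s)=T(w)+\hb\eta_s$, and $\bfq,\bfp\in\cA$. By Cauchy's estimate on discs of fixed radius in $s$, Proposition \ref{RH} may be differentiated. So $q_N\sim\bfq$ and $p_N\sim\bfp$ at $t=T(x,H(x))$.

Give $x,y,p,\hb$ the weights $4,2,3,5$. The operator $D$ raises the weight by one, so
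\begin{equation}\label{qp}
\bfq=y+(\text{terms of weight}\ge3).
\end{equation}

\subsection{The formal Painlev\'e II equation}

\begin{lemma}\label{conj}
In $\cA$ we have $\bfp^2=4\bfq^3+2(1-\bfq)(T\bfq+\bfe)$.
\end{lemma}

\begin{proof}
By \eqref{PII}, the difference of the two sides is $O(\hb^\infty)$ at
\[
w=(\hb^{4/5}\la,\ \hb^{2/5}y_\al(\la),\ \hb^{3/5}y_\al'(\la)),
\]
for every fixed $\la$ that is not a pole. If the difference were nonzero, its part of lowest weight would give a nontrivial polynomial relation between $\la$, $y_\al$ and $y_\al'$. This contradicts (T).
\end{proof}

Differentiating this identity shows that $(T,\bfe,\bfq,\bfp)(w_s)$ solves \eqref{flow} with $\nu=1$ in the time $\eta_s$. Put
\[
\cT(\eta;w)=\cT^\rII(\eta;T,\bfq,\bfp,\hb).
\]
This is a formal series in $\hb$ whose coefficients are \emph{entire} in $\eta$. By uniqueness for the initial value problem,
\begin{equation}\label{eflow}
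\bfe(w_s)=\bfe(w)+\hb\,(\partial_\eta\log\cT)(\eta_s;w).
\end{equation}

\subsection{A loop around one pole}
Put $s_*=(2/\ep)^{1/2}$ and $w_*=(0,s_*^{-2},2s_*^{-3})$. For $\hb=0$ the solution with data $w_*$ is $y=(s-s_*)^{-2}$, and $x=H=0$.

Let $\cC$ be the circle $|s-s_*|=s_*$, starting at $s=0$. For $(w,\hb)$ near $(w_*,0)$, the path $w_s$, $s\in\cC$, is closed and lies in $\cU$, and $\cC$ encloses exactly one pole. The path $\eta_s$ is closed as well, because $\hb\eta_s=T(w_s)-T(w)$.

At $(w,\hb)=(w_*,0)$ we have $J=1-y/7$, and so
\begin{equation}\label{eta}
\eta_s=\mathrm{const}+(s-s_*)+\frac1{7(s-s_*)} .
\end{equation}
At this point Lemma \ref{conj} reduces to $(d\bfq/d\eta)^2=4\bfq^3$, and \eqref{qp} gives $\bfq=y(1+O(\ep^{1/2}))$ on $\cC$. Hence $\bfq=(\eta-\eta_*)^{-2}$ for some $\eta_*$, and $\bfq$ has winding number $-2$ along $\cC$. It follows that
\begin{equation}\label{wind}
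\cT(\eta_s;w)\ \text{has winding number $1$ along $\cC$.}
\end{equation}
This persists for nearby values of all the parameters of $\cT^\rII$.

For $A\in\cA$ and $w$ near $w_*$, define the formal series
\[
\Res A=\frac1{2\pi i}\oint_\cC A(w_s)\,ds .
\]
Clearly $\Res DA=0$.

Write $H(w_s)=H+\hb h(s)$. Then $y=-\dot h$, and inside $\cC$ the function $h$ has one simple pole, with residue $1$. Thus $\Res H=\hb$. By \eqref{eflow} and \eqref{wind}, $\Res(\bfe J)=\hb$ as well. Therefore
\begin{equation}\label{res0}
\Res(\bfe J-H)=0 .
\end{equation}
For functions $c_0,c_1$ of $(x,H)$, expand $c_i(x+\hb s,H+\hb h)$ to first order in $\hb$. This gives
\begin{equation}\label{res1}
\Res(c_0+c_1y)=\hb\,(\partial_Hc_0+\partial_xc_1)+O(\hb^2).
\end{equation}

\begin{lemma}\label{dec}
Every function holomorphic in $\cU$ has the form $D_0\psi+c_0(x,H)+c_1(x,H)\,y$, with $\psi,c_0,c_1$ holomorphic in $\cU$. If $D_0\psi=0$, then $\psi$ is a function of $(x,H)$.
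\end{lemma}

\begin{proof}
Since $p^2=Q_\rI(y)$, each function holomorphic in $\cU$ is uniquely $v_0+pv_1$, with $v_0,v_1$ holomorphic in the polydisc of the variables $(y,x,H)$. We have
\[
D_0(v_0+pv_1)=p\,\partial_yv_0+Q_\rI\,\partial_yv_1+\tfrac12Q_\rI'v_1 .
\]
The first term can be prescribed arbitrarily.

For $x=H=0$, the map $(v_1,c_0,c_1)\mapsto Q_\rI\partial_yv_1+\frac12Q_\rI'v_1+c_0+c_1y$ sends $y^n$ to $(4n+6)y^{n+2}$. It is therefore an isomorphism $\mathcal W^1\times\C^2\to\mathcal W$, where the spaces are taken on the disc $|y|\le\ep/2$. It remains an isomorphism for $|x|,|H|<\de$, and its inverse is holomorphic in $(x,H)$.

Finally, $Q_\rI$ has no zeros in $\ep/2\le|y|<\ep$. So the linear differential equation for $v_1$ continues $v_1$ to $|y|<\ep$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prim}
Lemma \ref{nf}{\rm(b)} holds. There is an even series $\bfF=S+O(\hb^2)$ in $\cA$ such that $\bfF(0;\hb)=0$ and
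\begin{equation}\label{DF}
D\bfF=\hb\,(\bfe J-H).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{dec} and \eqref{res1}, $\Res A=O(\hb)$ for every $A\in\cA$.

Suppose that $A=\hb^kA_k+O(\hb^{k+1})$ and $\Res A=0$. Write $A_k=D_0\psi+c_0+c_1y$. The coefficient of $\hb^{k+1}$ in $\Res(A-\hb^kD\psi)=0$ is $\partial_Hc_0+\partial_xc_1$. So $c_0\,dx-c_1\,dH=db$ for some function $b(x,H)$. Then
\[
A-\hb^kD(\psi+b/\hb)=O(\hb^{k+1}),
\]
and this difference again has zero residue.

By \eqref{res0} we may iterate this step, starting from $A=\bfe J-H$. Here $A_0=ET_x-H-yET_H$. So at the first step $\psi=0$ and $db=E\,dT-H\,dx$, which proves Lemma \ref{nf}(b).

The iteration yields a solution $\bfF=S+\hb b_1(x,H)+O(\hb^2)$ of \eqref{DF}. Since $\iota D=-D\iota$ and $\bfe J-H$ is even, the series $\frac12(\bfF+\iota\bfF)$ is also a solution. It has no term of order $\hb$. Subtracting its value at $w=0$ completes the proof.
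\end{proof}

\section{Proof of Theorem \ref{main}}\label{sproof}

\subsection{Laplace expansion}
Let $a=\sum\hb^{2k}a_k(t,x)$ be a formal series whose coefficients are holomorphic in the region corresponding to $|x|,|H|<\de$. For $w\in\cU$, let $\tau$ be a tau function with data $w$. Consider
\[
I_a(t)=\frac1{i\hb}\sqrt{\frac7{2\pi}}\int a(t,x')\,e^{S(t,x')/\hb^2}\,\tau(x')\,dx',
\]
taken over a short vertical segment centered at $x$, with $a$ truncated at any order.

Put $t=T+\hb\eta$ and $x'=x+\hb s$, and use \eqref{loc}. The terms $\pm Hs/\hb$ in the exponent cancel, and we obtain
\begin{equation}\label{lap}
I_a(T+\hb\eta)=\tau(x)\,e^{\bfF/\hb^2+\bfe\eta/\hb}\,\cJ_a(\eta;w),
\end{equation}
where
\begin{gather*}
\cJ_a=e^{(S-\bfF)/\hb^2+(E-\bfe)\eta/\hb}\,\frac1i\sqrt{\frac7{2\pi}}\int a(T+\hb\eta,x+\hb s)\,e^{S_2}\,\cT^\rI(s;w,\hb)\,ds,\\
S_2=\hb^{-2}\bigl[S(T+\hb\eta,x+\hb s)-S(T,x)-\hb E\eta+\hb Hs\bigr].
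\end{gather*}

By \eqref{S}, $S_2$ differs from $\frac72(s-\eta)^2$ by at most a small multiple of $(|s|+|\eta|)^2$. By Lemma \ref{growth}, the integrand is then $O(e^{-|s|^2})$ for bounded $\eta$ and for $s$ in a narrow sector about the imaginary axis. This bound holds for complex $\hb$, as long as $|\hb|(1+|s|)$ is small.

Cauchy's estimate in $\hb$ therefore justifies expanding the integrand and integrating each term over $i\mathbb R$. We regard $\cJ_a$ as the resulting formal series. Its coefficients are \emph{entire} in $\eta$ and holomorphic in $w\in\cU$. The expansion is uniform for bounded $\eta$ and for $w$ in compact sets. Small displacements of the endpoints of the segment change the integral in $\cJ_a$ by $O(e^{-c/\hb^2})$.

The substitution $s\mapsto-s$ shows that $G_a=\cJ_a(0;\cdot)\in\cA$ is even. Its leading coefficient is $a_0\Lambda$, where $\Lambda(w)$ does not depend on $a$. Since $\cT^\rI=1$ at $(w,\hb)=0$ and $\bfF(0;\hb)=0$, we have $\Lambda(0)=1$.

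\subsection{Construction of the amplitude}

\begin{lemma}\label{amp}
After decreasing $\de$, there is a series $a$ with $a_0(0,0)=1$ such that $\cJ_a=\cT$.
\end{lemma}

\begin{proof}
Take $w$ near $w_*$ and $s$ near $\cC$. Integrating \eqref{DF} with the help of \eqref{eflow} gives
\[
\tau(x+\hb s)\,e^{\bfF(w_s)/\hb^2}=\tau(x)\,e^{\bfF(w)/\hb^2+\bfe(w)\eta_s/\hb}\,\cT(\eta_s;w).
\]
Expand $I_a(T(w_s))$ by \eqref{lap} in two ways, with base points $w$ and $w_s$. Comparing the results, we find $\cJ_a(\eta_s;w)=G_a(w_s)\cT(\eta_s;w)$. Equivalently,
\begin{equation}\label{cocycle}
(G_a-1)(w_s)\,\cT(\eta_s;w)=(\cJ_a-\cT)(\eta_s;w).
\end{equation}

\emph{Claim: if $G_a-1=\hb^kG+O(\hb^{k+1})$, then $G$ is a function of $(x,H)$.}

By \eqref{cocycle}, $\cJ_a-\cT=O(\hb^k)$. Take the coefficient of $\hb^k$; for the rest of the proof of the claim, $\hb=0$. We find that $G(w_s)\cT(\eta_s;w)$ is an entire function of $\eta_s$.

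Choose $w$ near $w_*$ so that the curve $p^2=Q_\rI(y;x,H)$ is smooth. Its completion is a torus, uniformized by $s$. The closed disc bounded by $\cC$ embeds in this torus, because $-2y/p$ is close to $s-s_*$ on a slightly larger disc. The disc contains the only pole of $y$. By the maximum principle its complement lies in $\cU$, so $G$ is holomorphic there.

By \eqref{eta}, the map $s\mapsto\eta_s$ is univalent in an annulus about $\cC$, and it maps $\cC$ to a positively oriented Jordan curve. Remove the disc from the torus and use this map to glue in the interior of the curve $\eta(\cC)$. The result is again a compact Riemann surface of genus one.

In the new disc, $G$ continues as an entire function divided by $\cT(\eta;w)$. By \eqref{wind}, it has at most one simple pole there. A meromorphic function on a torus with at most one simple pole is constant. Thus $D_0G=0$ on an open set, and hence in $\cU$. Lemma \ref{dec} proves the claim.

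Applied to $a=1$ and $k=0$, the claim shows that $\Lambda$ is a function of $(x,H)$. Decrease $\de$ so that $\Lambda$ has no zeros, and take $a_0=1/\Lambda$.

Now suppose that $G_a-1=\hb^kG+O(\hb^{k+1})$ with $k\ge1$ and $G\neq0$. Since $G_a$ is even and $G$ depends only on $(x,H)$, the integer $k$ is even. Subtracting $\hb^kG/\Lambda$ from $a$ removes this term. By induction we obtain $a$ with $G_a=1$. Then \eqref{cocycle} and analytic continuation give $\cJ_a=\cT$.
\end{proof}

\subsection{Covering the disc}
We return to the solution $y_\al$. Choose $\rho\ll\de$, then $\de_1\ll\rho$, and put $\de_0=\de_1/4$. Call a point $x$ \emph{regular} if $|x|\le\de_1$ and $|y(x)|\le\ep/2$. At such a point $H=K$. By \eqref{K}, $w(x)$ then lies in a fixed compact subset of $\cU$ for large $N$. Define
\[
t(x)=T(x,K(x)),\qquad|x|\le\de_1 .
\]

\begin{lemma}\label{cover}
For large $N$, the function $t(x)-x$ is $\frac12$-Lipschitz. Every $t$ with $|t|\le\de_0$ is equal to $t(x)$ for some $x$ with $|x|\le2|t|+O(\hb^{4/5})$. Every nonregular $x$ with $|x|\le0.9\,\de_1$ lies within $2s_*\hb$ of a regular point, and within $2s_*\hb$ of a pole.
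\end{lemma}

\begin{proof}
The first assertion follows from \eqref{K} and $T=x+H/7+\cdots$. The second follows from the contraction principle.

Where $|y|\ge\ep/2$, a local branch of $v=y^{-1/2}$ is holomorphic and satisfies $|v|\le s_*$ and
\[
\dot v^2=1+\frac x{2y^2}+\frac H{2y^3}.
\]
As in the proof of Lemma \ref{growth}, $|H|\le2\de_1+C\hb|y|^{1/2}$ there. Hence $|\dot v|\ge\frac12$. Following the gradient line of $|v|$ upwards, we reach $|y|=\ep/2$ within $s$-distance $2s_*$. Following it downwards, we reach $v=0$ within the same distance.
\end{proof}

Let $I_m$ denote $I_a$ with $a$ as in Lemma \ref{amp}, truncated after $a_m$, and with the contour $[-i\rho,i\rho]$. For a regular $x$, move this contour to $x+[-i\rho,i\rho]$. Since $\de_1\ll\rho$, the two connecting segments lie in the narrow sector considered above, and they are negligible.

By Borel's lemma, fix a function with the expansion $\bfF$, and put
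\[
r(x)=\frac{\cZ_N(t(x))}{\tau(x)\,e^{\bfF(w(x))/\hb^2}}\,.
\]
Let $\cT_N(\eta)=\cT^\rII(\eta;t,q_N,p_N,\hb)$, with the data evaluated at $t(x)$. We have $E_N\sim\bfe$, $q_N\sim\bfq$ and $p_N\sim\bfp$. So \eqref{loc}, \eqref{lap} and Lemma \ref{amp} give
\begin{equation}\label{compare}
\begin{aligned}
\cZ_N(t(x)+\hb\eta)&=\cZ_N(t(x))\,e^{E_N\eta/\hb}\,\cT_N(\eta),\\
r(x)\,I_m(t(x)+\hb\eta)&=\cZ_N(t(x))\,e^{E_N\eta/\hb}\bigl(\cT_N(\eta)+O(\hb^{2m+2})\bigr),
\end{aligned}
\end{equation}
uniformly for regular $x$ and bounded $\eta$.

The functions $\cT_N$ belong to a compact family of entire functions that have simple zeros and equal $1$ at the origin. So for bounded $\eta$, $|\cT_N(\eta)|$ is at least a constant times the smaller of $1$ and the distance from $\eta$ to the zeros. Consequently
\begin{equation}\label{local}
\cZ_N(t)=r(x)I_m(t)+O\bigl(\hb^{2m+2}\cZ_N^*(t)\bigr),\qquad t=t(x)+O(\hb).
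\end{equation}
The same compactness gives $d_N(t(x))\ge c\hb$ at regular points.

Let $x$ and $x'$ be regular points at distance $O(\hb)$. Apply \eqref{local} at $t(x')$ with each of them as base point. Since $m$ is arbitrary, we get $r(x')/r(x)=1+O(\hb^\infty)$.

By Lemma \ref{cover}, any two regular points in $|x|\le0.8\,\de_1$ are joined by a chain of $O(1/\hb)$ such steps. Therefore $r(x)=r_N(1+O(\hb^\infty))$, with $r_N$ independent of $x$. By Lemma \ref{cover} again,
\begin{equation}\label{global}
\cZ_N(t)=r_NI_m(t)+O\bigl(\hb^{2m+2}\cZ_N^*(t)\bigr),\qquad|t|\le\de_0 .
\end{equation}

\subsection{The constant}
Fix a small $x<0$. By \eqref{tauas}, $x$ is regular for large $N$. The functions $y(x)$ and $H(x)$ have expansions in even powers of $\hb$, and $p(x)$ has an expansion in odd powers. None of these depends on $\al$. Write $H=H_0+\hb^2H_1+\cdots$, where $H_0=4(-x/6)^{3/2}$.

The point $t_0=T(x,H_0)$ is real and negative, so \eqref{top} applies to it. Moreover $t_0=t(x)+\hb\eta$, where $\eta=-\hb T_HH_1+\cdots$ is a series in odd powers of $\hb$. By \eqref{compare},
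\[
\log r_N=\log\cZ_N(t_0)-\log\tau(x)-\bfF/\hb^2-\bfe\eta/\hb-\log\cT(\eta)+O(\hb^\infty).
\]
By \eqref{top}, \eqref{tauas} and evenness, it follows that
\[
\log r_N\sim-\tfrac1{60}\log\hb+\sum_{k\ge-1}\beta_k\hb^{2k}.
\]
The coefficients $\beta_k$ are independent of $\al$. They are also independent of $x$, because $r_N$ is.

We have $\log\cT(\eta)=O(\hb^2)$. At fixed $x$ we have $\partial_HS=ET_H$, so the two terms containing $H_1$ cancel. Let $F_2$ be the coefficient of $\hb^2$ in $\bfF$, and let $u$ correspond to $t_0$. Then
\begin{align*}
\beta_{-1}&=16\bigl(F^{(0)}(u)-P(u)\bigr)+\tfrac{2\sqrt6}{45}(-x)^{5/2}-S(t_0,x),\\
\beta_0&=F^{(2)}(u)+\tfrac1{48}\log(-x)-F_2\bigl(x,\sqrt{-x/6},0\bigr).
\end{align*}

Now let $x\to0^-$, so that $t_0/x\to1$. From \eqref{F0F2},
\[
F^{(0)}(u_c)=\tfrac32-\sqrt3+\tfrac14\log3=P(u_c),\qquad\tfrac12(3-\omega^2)\sim(-3t_0/2)^{1/2}.
\]
Since $F_2(0)=0$, we obtain $\beta_{-1}=0$ and $\beta_0=\frac1{48}\log\frac23$. Thus
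\[
r_N\sim C_N\exp\sum_{k\ge1}\beta_k\hb^{2k}.
\]
Absorbing the exponential into $a$ turns \eqref{global} into \eqref{formula}.

Finally, in \eqref{lap} we have $1-a_0=O(|t|+|x|+\hb+\hb|s|)$. By Lemma \ref{cover}, the regular base point can be chosen with $|x|\le2|t|+O(\hb^{4/5})$. This proves the last assertion of the theorem. \qed

\section{Proofs of Theorem \ref{zeros} and Corollary \ref{ds}}\label{szeros}

\begin{proof}[Proof of Theorem \ref{zeros}]
Put $x_j=\hb^{4/5}\la_j$ and $b_j=\hb^{6/5}h_j=K(x_j)$. Then $t(x_j)=T(x_j,b_j)$, and $|b_j|\le\de_1$ for large $N$. Write
\[
\tau(x_j+\hb s)=\hb\,\tau'(x_j)\,e^{b_js/\hb}\,\cT^\circ(s;x_j,b_j,\hb).
\]

The Laurent series of $y$ at the pole is determined by $(x_j,b_j,\hb)$, and it reduces to $s^{-2}$ when these parameters vanish. By scaling, it converges for $0<|s|\le2s_*$ if $\de_1$ and $\hb$ are small. So distinct poles are at least $2s_*\hb$ apart, and the point $x_j+2s_*\hb$ is regular.

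Apply Lemma \ref{growth} at this regular point. It shows that $\cT^\circ$ is holomorphic in its parameters, and that $\cT^\circ=O(e^{2|s|^2})$ for small $|\hb s|$. For $\hb=0$ it is a Weierstrass $\sg$-function, hence \emph{odd} in $s$. When all the parameters vanish it equals $s$.

The Laplace expansion with base point $x_j$ now gives, for bounded $\eta$,
\[
I_0(t(x_j)+\hb\eta)=\mathrm{const}\cdot e^{E(x_j,b_j)\eta/\hb}\bigl(\Theta_j(\eta)+O(\hb)\bigr),
\]
where
\[
\Theta_j(\eta)=\frac{a_0}i\sqrt{\frac7{2\pi}}\int_{i\mathbb R}\bigl[e^{S_2}\,\cT^\circ(s)\bigr]_{\hb=0}\,ds .
\]
At $\hb=0$, $S_2$ is a quadratic form in $(\eta,s)$. Hence $\Theta_j$ is odd. As $\de_1\to0$, it tends to $\eta$ on compact sets, uniformly in $j$.

By \eqref{compare} at the point $x_j+2s_*\hb$, the same formula holds for $\cZ_N$, with another nonzero constant. For small $\de_1$, Rouch\'e's theorem then shows that $\cZ_N(t(x_j)+\hb\eta)$ has exactly one zero in $|\eta|\le4s_*$. Since $\Theta_j(0)=0$, this zero is $\eta=O(\hb)$. This is the zero $t_j$. The separation of the $t_j$ follows from that of the poles and Lemma \ref{cover}.

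Conversely, let $t'$ be a zero with $|t'|\le\de_0$. By Lemma \ref{cover}, $t'=t(x')$ with $|x'|\le2\de_0+o(1)$. By Proposition \ref{RH}, $x'$ is not regular. So it lies within $2s_*\hb$ of some pole $x_j$. Then $|t'-t(x_j)|\le3s_*\hb$, and hence $t'=t_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ds}]
By the maximum principle, it suffices to consider a circle $|\la|=R$ that avoids the zeros of $\tau_\al$. On this circle $\cZ_N^*=O(|\cZ_N|)$, by Theorem \ref{zeros}.

In \eqref{formula} put $t=\hb^{4/5}\la$ and $x=t+\hb s$, and move the contour so that $s$ is imaginary. The integrand becomes
\[
a(t,t+\hb s)\,e^{S(t,t+\hb s)/\hb^2}\,\tau_\al(\la+\hb^{1/5}s).
\]
By Lemma \ref{growth} it is $O(e^{-|s|^2})$, so we may restrict to $|s|\le\hb^{-1/20}$. By \eqref{S},
\[
\hb^{-2}S(t,t+\hb s)=\tfrac72s^2-\tfrac1{42}\hb^{2/5}\la^3+O\bigl(\hb^{3/5}(1+|s|)^3\bigr).
\]

Expand the integrand in powers of $\hb^{1/5}$. Each coefficient is $e^{7s^2/2}$ times a finite combination of derivatives of $\tau_\al(\la)$, with coefficients polynomial in $\la$ and $s$. The integrand is invariant under $(\hb^{1/5},s)\mapsto(-\hb^{1/5},-s)$, so the odd powers integrate to zero. The normalized Gaussian weight has second moment $-1/7$, which gives the stated $L_1$.
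\end{proof}

\appendix
\section{Proof of Proposition \ref{wkb}}\label{app}

For $|\z|>r/4$ we have
\[
M^{-1}BM=2\z^{3/2}\bigl(\sg_3+O(|w|/|\z|)\bigr),\qquad M^{-1}M'=\sg_2/(4\z).
\]
For small $w$, the first matrix is diagonalized by some $V=I+O(|w|/|\z|)$, holomorphic in $\z^{-1/2}$ and $w$. Then $X=V^{-1}M^{-1}\Psi^\hb$ solves
\[
\hb X'=(\phi'\sg_3+\hb B_1)X .
\]
Here $B_1=O(\z^{-1})$, and the diagonal of $B_1$ is $O(|w||\z|^{-2})$.

This equation has a unique formal solution $(\sum\hb^kX_k)e^{\phi\sg_3/\hb}$ with $\sum\hb^kX_k\to I$ at infinity. Indeed, $X_0$ is diagonal. At each later step the off-diagonal part of $X_k$ is found by dividing by $\phi'$. The diagonal part is always found by integrating from infinity. We obtain $X_k=O(\z^{-5k/2})$, and $X_0=I$ at $w=0$.

Put $W=V\sum\hb^kX_k$. Since $\operatorname{tr}B=0$, we have $\det W=1$. The two symmetries of $W$ follow from uniqueness and the identities
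\[
M(\z e^{2\pi i})=iM\sg_2,\qquad\sg_3M=M\sg_2,\qquad\sg_3B\sg_3=-\iota B .
\]

The five jump rays and the positive axis cut the plane into six sectors. Fix one sector and one column of $\Psi^\hb$. By the form of the jumps, the analytic continuation of this column is recessive on a ray $\arg\z=2\pi k/5$, $|k|\le3$, and keeps its asymptotic form near that ray. The ray can be chosen within angle $2\pi/5$ of every point of the sector.

Take a point of the sector with $|\z|\ge r/2$. In the plane of $\z^{5/2}$, draw a half-line from it at angle $\pi/4$ to the direction of recession, pointing away from the real axis on the side where the point lies. This half-line stays at distance at least $|\z|^{5/2}/\sqrt2$ from the origin, so its preimage lies in $|\z|>r/4$. Along it $\re\phi$ is strictly monotone, because $\phi'=2\z^{3/2}(1+O(|w|))$.

Truncate the formal column after the term of order $\hb^n$. The remainder satisfies the usual Volterra equation along this path. Its exponential kernel has modulus at most $1$, its coefficients are uniformly integrable, and its inhomogeneous term is $O(\hb^n)$. We obtain a true solution that has the asserted expansion, uniformly in $\z$ and $w$. This solution is recessive and has the same normalization at infinity as the chosen column. So the two coincide. \qed

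\begin{thebibliography}{99}
\bibitem{ACKM} J. Ambj\o rn, L. Chekhov, C. F. Kristjansen, Yu. Makeenko, Matrix model calculations beyond the spherical limit, Nuclear Phys. B 404 (1993).
\bibitem{BBDY1} A. Barhoumi, P. Bleher, A. Dea\~no, M. Yattselev, Investigation of the two-cut phase region in the complex cubic ensemble of random matrices, J. Math. Phys. 63 (2022).
\bibitem{BBDY2} A. Barhoumi, P. Bleher, A. Dea\~no, M. Yattselev, On Airy solutions of P$_{\rm II}$ and the complex cubic ensemble of random matrices, I and II, arXiv:2310.14898 and arXiv:2403.03023.
\bibitem{BT} M. Bertola, A. Tovbis, Asymptotics of orthogonal polynomials with complex varying quartic weight: global structure, critical point behavior and the first Painlev\'e equation, Constr. Approx. 41 (2015).
\bibitem{BD1} P. Bleher, A. Dea\~no, Topological expansion in the cubic random matrix model, Int. Math. Res. Not. (2013); arXiv:1011.6338.
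\bibitem{BD2} P. Bleher, A. Dea\~no, Painlev\'e I double scaling limit in the cubic random matrix model, Random Matrices Theory Appl. 5 (2016); arXiv:1310.3768.
\bibitem{BDY} P. Bleher, A. Dea\~no, M. Yattselev, Topological expansion in the complex cubic log-gas model: one-cut case, J. Stat. Phys. 166 (2017).
\bibitem{BIPZ} E. Br\'ezin, C. Itzykson, G. Parisi, J.-B. Zuber, Planar diagrams, Comm. Math. Phys. 59 (1978).
\bibitem{Bri} E. Brieskorn, Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen, Manuscripta Math. 2 (1970).
\bibitem{CFU} C. Chester, B. Friedman, F. Ursell, An extension of the method of steepest descents, Proc. Cambridge Philos. Soc. 53 (1957).
\bibitem{Dav} F. David, Non-perturbative effects in matrix models and vacua of two dimensional gravity, Phys. Lett. B 302 (1993).
\bibitem{Dei} P. Deift, \emph{Orthogonal Polynomials and Random Matrices: a Riemann--Hilbert Approach}, Courant Lecture Notes 3, 1999.
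\bibitem{DHL} M. Duits, N. Hayford, S.-Y. Lee, The Ising model coupled to 2D gravity: critical partition function, arXiv:2606.27125.
\bibitem{DK} M. Duits, A. B. J. Kuijlaars, Painlev\'e I asymptotics for orthogonal polynomials with respect to a varying quartic weight, Nonlinearity 19 (2006).
\bibitem{FIK} A. S. Fokas, A. R. Its, A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, Comm. Math. Phys. 147 (1992).
\bibitem{GLS} V. I. Gromak, I. Laine, S. Shimomura, \emph{Painlev\'e Differential Equations in the Complex Plane}, de Gruyter, 2002.
\bibitem{KRSST} J. Kager, J. Rodrigues, R. Schiappa, M. Schwick, N. Tamarin, Exact solutions to matrix models and string theories: the local construction, arXiv:2602.15101; the global construction, arXiv:2611.23366.
\bibitem{Kap} A. A. Kapaev, Quasi-linear Stokes phenomenon for the Painlev\'e first equation, J. Phys. A 37 (2004).
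\bibitem{KT} T. Kawai, Y. Takei, WKB analysis of Painlev\'e transcendents with a large parameter, I, Adv. Math. 118 (1996).
\bibitem{Kos} V. P. Kostov, Versal deformations of differential forms of degree $\alpha$ on a line, Funct. Anal. Appl. 18 (1984).
\bibitem{Mas} D. Masoero, Poles of int\'egrale tritronqu\'ee and anharmonic oscillators. A WKB approach, arXiv:0909.5537.
\bibitem{Nis} K. Nishioka, A note on the transcendency of Painlev\'e's first transcendent, Nagoya Math. J. 109 (1988).
\bibitem{Oka} K. Okamoto, On the $\tau$-function of the Painlev\'e equations, Physica D 2 (1981); Studies on the Painlev\'e equations III, Math. Ann. 275 (1986).
\end{thebibliography}

\end{document}
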